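\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\newo}{\mathcal{O}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of Monsky's theorem on a mod 2 Hecke algebra of level 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $D$ for the mod 2 reduction of $\eta(24z)$, and $W$ for the span of the powers of $D$ with exponent positive and prime to 6. Monsky proved that the completed Hecke algebra of $W$ is $\F[[T_7,T_{13}]][\varepsilon]/(\varepsilon^2)$. We give a short, self-contained proof. We order the powers of $D$ by reading binary expansions in base $\sqrt2$. Every carry then causes a strict loss, and a single induction finds the leading term of $T_7$. What we need about $T_{13}$ comes from one coefficient of a binary theta series. The rest is linear algebra.
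\end{abstract}

\section{Introduction}

Write $c_n(f)$ for the coefficient of $x^n$ in $f\in\F[[x]]$, with $c_n(f)=0$ if $n$ is not an integer. The formula $c_n(T_pf)=c_{pn}(f)+c_{n/p}(f)$ defines commuting operators $T_p$, one for each odd prime $p$. Nicolas and Serre \cite{NS1}, \cite{NS2} studied them on the span of the odd powers of $\Delta$ mod 2, and found the completed Hecke algebra to be $\F[[T_3,T_5]]$. Monsky \cite{M1} obtained a level 3 counterpart, concerning the following space.

\begin{definition}
$D=x+x^{25}+x^{49}+x^{121}+\cdots\in\F[[x]]$ is the sum of the $x^{n^2}$ over positive $n$ prime to 6. The spaces $W1$ and $W5$ have bases $D,D^7,D^{13},\ldots$ and $D^5,D^{11},D^{17},\ldots$, and $W=W1\oplus W5$. The \emph{degree} of an element of $W$ is its degree as a polynomial in $D$.
\end{definition}

Monsky's theorem says the following. The $T_p$ with $p>3$ act on $W$, and do so locally nilpotently. Put $X=T_7$ and $Y=T_{13}$. There is a power series $\lambda=X+Y+\cdots$ for which $\varepsilon=T_5+\lambda$ has square zero, and the completed Hecke algebra is $\newo=\F[[X,Y]][\varepsilon]/(\varepsilon^2)$. Moreover $T_p$ lies in the maximal ideal of $\F[[X,Y]]$ when $p\equiv1\pmod 6$, and in $\F[[X,Y]]\,T_5$ when $p\equiv5\pmod 6$. We prove all of this below.

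As usual, the completion refers to the action on $W$. Let $\T\subset\End(W)$ be the algebra generated by the $T_p$, $p>3$, and $\m$ the ideal they generate. The completed algebra is the inverse limit over $n$ of the algebras by which $\T$ acts on the subspaces $W[\m^n]$ killed by $\m^n$. It is also the closure of $\T$ in $\End(W)$ under pointwise convergence, which is the definition used in \cite{DM}.

Two approaches to the theorem are in the literature. Monsky's uses the structure of mod 2 forms on $\Gamma_0(3)$ and $\Gamma_0(9)$, the Hecke action on theta series of ideal classes in $\Z[i]$, Dirichlet's theorem for $\Z[i]$, and modular equations of levels 5 and 7. Its combinatorial core is imported from \cite{M2}, where the proof occupies sections 1--4. Deo and Medvedovsky \cite{DM} recover Monsky's structure results, and prove much more, by combining deformations of Galois pseudorepresentations with the nilpotence method of \cite{Med}.

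We keep Monsky's plan, which goes back in part to Nicolas and Serre: bound the kernel of $T_7$ on $W5$, fill it with theta series, and pass to $W1$ by $T_5$. The labels $[a,b]$ for monomials and the use of Hecke recursions come from \cite{NS1}. Induction by removal of the top binary digit is Gerbelli-Gauthier's technique \cite{GG}, refined in \cite{M2}. Reading digits in a smaller base is the idea behind the ``content'' of Bella\"iche \cite[appendix]{BK} and Medvedovsky \cite{Med}, who use it to bound orders of nilpotence.

The main new point is the base $\sqrt2$. It gives distinct monomials distinct heights, it makes every carry a strict loss, and it exactly balances the two main terms of the recursion for $T_7$. Lemma \ref{carry} and Theorem \ref{leading} then do the job of the result imported from \cite{M2}. The other steps shorten as well. In section 2 one lemma on $\eta^8$ yields both the stability of $W$ and the only modular equation we use. In section 3 a count of the representations of $5\cdot13^{q-1}$ as a sum of two squares replaces the theory of class theta series. In section 4 an explicit map produces Monsky's adapted basis, and in section 5 the bijectivity of $T_5:W5\to W1$ follows from $T_5D^5=D$ alone. No result of the papers just cited is assumed.

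\section{Preliminaries on the powers of $D$}

Put $x=e^{2\pi iz/3}$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We use three classical facts.
\begin{enumerate}
\item[(a)] $A=\eta(z)^8=x\prod_{m\ge1}(1-x^{3m})^8$ is a modular form of weight 4 for $\Gamma(3)$, and is also invariant under $S$. Mod 2 it is $x\prod(1-x^{24m})$, which is $D$ by Euler's pentagonal number theorem.
\item[(b)] The level 1 Eisenstein series $E_4$ lies in $1+240x^3\Z[[x^3]]$.
\item[(c)] A level 1 modular form of weight $12n$ that vanishes to order $>n$ in $e^{2\pi iz}$ is zero.
\end{enumerate}

Fix a prime $p>3$. Let $\varphi_0,\ldots,\varphi_p:\F[[x]]\to\overline{\mathbb{F}}_2[[x^{1/p}]]$ be the substitutions $x\mapsto x^p$ and $x\mapsto\zeta x^{1/p}$, $\zeta^p=1$. They are ring homomorphisms, and $T_p=\sum\varphi_j$.

\begin{lemma}\label{symmetric}
Let $\sigma$ be a symmetric polynomial over $\Z$ in $p+1$ variables, homogeneous of degree $n$. Then $\sigma(\varphi_0D,\ldots,\varphi_pD)$ is a sum of $D^k$ with $0\le k\le n$ and $k\equiv pn\pmod{24}$.
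\end{lemma}

\begin{proof}
The matrices $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&3b\\0&p\end{smallmatrix}\right)$, $0\le b<p$, represent the integer matrices of determinant $p$ modulo left multiplication by $SL_2(\Z)$. For a matrix $\alpha$ with bottom row $(c,d)$, put $A|\alpha=(\det\alpha)^4(cz+d)^{-4}A(\alpha z)$. As $\alpha$ runs over the representatives, the $A|\alpha$ are the series $p^4A(x^p)$ and $A(\zeta x^{1/p})$, $\zeta$ a complex $p$th root of unity. Modulo a prime above 2 they become the $\varphi_jD$. Let $g$ be the value of $\sigma$ at the $A|\alpha$.

We have $\alpha S=\gamma\alpha'$ with $\gamma\in SL_2(\Z)$, where $\alpha\mapsto\alpha'$ permutes the representatives. Since $p\equiv\pm1\pmod3$, every representative is $\pm\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right)$ mod 3, and $\gamma\equiv\pm S\pmod 3$. By (a), $S$ permutes the $A|\alpha$. Hence $g(-1/z)=z^{4n}g(z)$.

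By symmetry $g$ is fixed by $x^{1/p}\mapsto\zeta x^{1/p}$ and by Galois conjugation, so $g\in\Z[[x]]$. As a series in $x^{1/p}$, each $A|\alpha$ has all its exponents $\equiv1\pmod3$. So all exponents of $x$ in $g$ are $\equiv pn\pmod3$. Subtract from $g$ an integral combination of the forms $A^kE_4^{n-k}=x^k+\cdots$, with $0\le k\le n$ and $k\equiv pn\pmod3$, so as to leave a remainder divisible by $x^{n+1}$. The cube of the remainder is a level 1 form of weight $12n$, and vanishes by (c). Thus $g$ reduces to a sum of $D^k$ with $k\le n$.

Finally, the exponents in $D$ are $\equiv1\pmod{24}$, and $p^2\equiv1\pmod{24}$. So the reduction of $g$ has all its exponents $\equiv pn\pmod{24}$, and only $D^k$ with $k\equiv pn\pmod{24}$ occur.
\end{proof}

Taking $\sigma$ to be a power sum, we get:

\begin{corollary}\label{stable}
For $p>3$, each $D^k$ occurring in $T_p(D^n)$ has $k\le n$ and $k\equiv pn\pmod{24}$. In particular $T_p$ stabilizes $W$, while $X=T_7$ and $Y=T_{13}$ stabilize $W1$ and $W5$ and strictly lower degrees.
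\end{corollary}

\begin{lemma}\label{recursion}
Let $v=D^{3\cdot2^j}$ with $j\ge0$. For all $f\in\F[[x]]$,
\begin{equation}\label{rec}
X(v^8f)=v^8X(f)+v^2X(v^2f)+vX(vf).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{symmetric}, with $p=7$, to the elementary symmetric polynomials. For $n=1,\ldots,8$ the residues of $7n$ mod 24 are $7,14,21,4,11,18,1,8$. So the eight series $B=\varphi_jD$ are the roots of $B^8+\kappa D^4B^4+\mu DB+\nu D^8$, for some $\kappa,\mu,\nu\in\F$. Taking $B=D(x^7)$ and working mod $x^{57}$ gives
\[
x^{56}+\kappa x^{32}+\mu(x^8+x^{32}+x^{56})+\nu x^8=0.
\]
Hence $\kappa=\mu=\nu=1$, and the roots satisfy
\begin{equation}\label{modeq}
B^8+D^8=(DB)^4+DB.
\end{equation}
Therefore
\[
B^{24}+D^{24}=(B^8+D^8)\bigl((B^8+D^8)^2+(DB)^8\bigr)=(DB)^6+(DB)^3 .
\]
By repeated squaring, $\varphi(v^8)=v^8+v^2\varphi(v^2)+v\varphi(v)$ for each of the eight substitutions $\varphi$. Multiply by $\varphi(f)$ and sum over $\varphi$.
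\end{proof}

\begin{lemma}\label{initial}
$X(D^7)=D$, $X(D^{25})=D^7$, and $X$ has the following values on $W5$:
\[
\begin{array}{c|cccccccc}
f&D^5&D^{11}&D^{17}&D^{23}&D^{29}&D^{35}&D^{41}&D^{47}\\\hline
Xf&0&D^5&0&D^{17}&D^{11}&D^{29}+D^5&D^{23}&D^{41}+D^{17}
\end{array}
\]
\end{lemma}

\begin{proof}
The $P_k=X(D^k)$ are the power sums of the roots of \eqref{modeq}. Newton's identities give $P_0=\cdots=P_6=0$, $P_7=D$ and $P_{k+8}=D^4P_{k+4}+DP_{k+1}+D^8P_k$. So the nonzero $P_k$ with $k\le26$ are
\[
\begin{array}{c|cccccccc}
k&7&11&14&19&21&22&23&25\\\hline
P_k&D&D^5&D^2&D^{13}&D^3&D^{10}&D^{17}&D^7
\end{array}
\]
The four remaining values come from $P_{k+24}=D^{24}P_k+D^6P_{k+6}+D^3P_{k+3}$, a case of \eqref{rec}.
\end{proof}

Put $t=D^6$. We call the basis elements $D^5t^n$ of $W5$ its \emph{monomials}.

\begin{definition}\label{height}
If $n=\sum d_j2^j$ with $d_j\in\{0,1\}$, the \emph{height} of $D^5t^n$ is
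\[
\hgt(D^5t^n)=\sum d_j(\sqrt2)^j=a+b\sqrt2,\qquad\text{where }\ a=\sum d_{2j}2^j,\quad b=\sum d_{2j+1}2^j .
\]
We denote this monomial by $[a,b]$, and set $[-1,b]=0$. For $u=t^{2^j}$ we put $|u|=(\sqrt2)^j$.
\end{definition}

Each pair of integers $a,b\ge0$ labels exactly one monomial. Distinct monomials have distinct heights, and only finitely many lie below a given height.

\begin{lemma}\label{carry}
Let $f=D^5t^n$ and $u=t^{2^j}$. Then $\hgt(uf)\le\hgt(f)+|u|$, with equality exactly when adding $2^j$ to $n$ involves no carry.
\end{lemma}

\begin{proof}
A carry out of place $k$ replaces $2(\sqrt2)^k$ by the smaller number $(\sqrt2)^{k+1}$.
\end{proof}

Here $|u|$ is $r$ or $r\sqrt2$, with $r$ a power of 2. If $|u|=r$, there is no carry in $u[a,b]$ exactly when $r$ is absent from the binary expansion of $a$, and then $u[a,b]=[a+r,b]$. If $|u|=r\sqrt2$, the same holds in the second coordinate.

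\begin{theorem}\label{leading}
$X[a,b]$ is $[a-1,b]$ plus a sum of monomials of height $<a-1+b\sqrt2$.
\end{theorem}

\begin{proof}
We treat $D^5t^n$ by induction on $n$. For $n=0,\ldots,7$ the monomials are $[0,0]$, $[1,0]$, $[0,1]$, $[1,1]$, $[2,0]$, $[3,0]$, $[2,1]$, $[3,1]$, and Lemma \ref{initial} gives the claim.

If $n\ge8$, write $n=2^{j+3}+m$ with $0\le m<2^{j+3}$. Put $v=t^{2^j}$, $u=v^2$ and $f=D^5t^m=[a,b]$. The monomial to be treated is $u^4f$, of height $\hgt(f)+2|u|$, and \eqref{rec} reads
\[
X(u^4f)=u^4X(f)+uX(uf)+vX(vf).
\]
The induction hypothesis applies to $f$, $uf$ and $vf$. Work modulo the monomials of height $<\hgt(f)+2|u|-1$. By Lemma \ref{carry} the third term disappears, because $|v|<|u|$. In each of the other two, only the leading term of $X$ can contribute, and it does so exactly when none of the multiplications involves a carry.

Suppose $|u|=r$. Then $a<2r$ and $u^4f=[a+2r,b]$. The first term contributes $[a+2r-1,b]$ if $a>0$, and nothing if $a=0$. The second term passes through
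\[
[a,b]\ \xrightarrow{\ u\ }\ [a+r,b]\ \xrightarrow{\ X\ }\ [a+r-1,b]\ \xrightarrow{\ u\ }\ [a+2r-1,b].
\]
This is free of carries exactly when $a<r$ and $a+r-1<r$, that is, when $a=0$. So the total is always $[a+2r-1,b]$.

Suppose $|u|=r\sqrt2$. Then $b<2r$ and $u^4f=[a,b+2r]$. The first term contributes $[a-1,b+2r]$. The second contributes nothing, since avoiding carries would require both $b<r$ and $b+r<r$.
\end{proof}

\begin{definition}
For $q\ge2$ a power of 2, $K(q)$ is the space of $f\in W5$ of degree $\le4q^2+1$ with $Xf=0$.
\end{definition}

\begin{corollary}\label{onto}
$X:W5\to W5$ is surjective, and $\dim K(q)\le q$.
\end{corollary}

\begin{proof}
As $X[a+1,b]$ is $[a,b]$ plus lower monomials, surjectivity follows by induction on the height. If the highest monomial of $f$ is $[a,b]$ with $a>0$, then $[a-1,b]$ occurs in $Xf$. So every nonzero $f\in K(q)$ involves some $[0,b]$. The degree of $[0,b]$ increases with $b$, and
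\[
[0,q-1]=D^5t^{2(q^2-1)/3}=D^{4q^2+1}.
\]
Thus $f\in K(q)$ is determined by its coefficients at $[0,0],\ldots,[0,q-1]$.
\end{proof}

\section{A theta series attached to $\Z[i]$}

Let $q\ge2$ be a power of 2. Following \cite{M1}, we consider
\[
\theta=D^{4q^2+1}=D(x)\,D(x^{4q^2})=\sum x^{k^2+(2ql)^2},
\]
the sum being over positive $k$ and $l$ prime to 6.

\begin{lemma}\label{theta}
$X\theta=0$ and $Y^{q-1}\theta\ne0$.
\end{lemma}

\begin{proof}
If 7 divides $k^2+(2ql)^2$, it divides $k$ and $l$. So $c_{7n}(\theta)=c_{n/7}(\theta)$ for all $n$, and $X\theta=0$.

To a series $f$ attach the two-sided sequence with $s_0=0$ and $s_j=s_{-j}=c_{5\cdot13^{j-1}}(f)$ for $j>0$. Applying $Y$ replaces $s_j$ by $s_{j+1}+s_{j-1}$. All the binomial coefficients $\binom{q-1}{j}$ are odd, so
\[
c_5(Y^{q-1}f)=s_q+s_{q-2}+\cdots+s_{2-q}=s_q .
\]
It therefore suffices to show that $N=5\cdot13^{q-1}$ equals $k^2+(2ql)^2$ for exactly one pair of positive odd integers $k,l$. These are automatically prime to 3, since $N\equiv2\pmod 3$.

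Let $\pi=3+2i$. By unique factorization, the Gaussian integers of norm $N$ with odd real part are the $4q$ distinct numbers $\pm\alpha_j$, $\pm\overline{\alpha}_j$, where
\[
\alpha_j=(1+2i)\,\pi^j\,\overline{\pi}^{\,q-1-j},\qquad 0\le j<q.
\]
So we must show that $\im\alpha_j\equiv2q\pmod{4q}$ for exactly one $j$. Equivalently, exactly one of the slopes $\im\alpha_j/\re\alpha_j\in\Z/4q$ should be $2q$. Since $N\equiv1\pmod8$, all $q$ slopes lie in $4\Z/4q\Z$. This set has $q$ elements and contains $2q$, so it is enough to see that the slopes are distinct.

For $m>0$, the integers $\im\pi^m$ and $2m$ are divisible by the same power of 2. For odd $m$ this holds because $\pi^m$ has odd real part and norm $\equiv5\pmod 8$. It passes from $m$ to $2m$ because $\im\pi^{2m}=2\re\pi^m\im\pi^m$. Now if $0\le j'<j<q$, then $\alpha_j\overline{\alpha}_{j'}$ is an odd integer times $\pi^{2(j-j')}$. As $4q\nmid4(j-j')$, its imaginary part is nonzero mod $4q$. This says that the two slopes differ.
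\end{proof}

\begin{theorem}\label{kernel}
$K(q)$ is isomorphic to $\F[Y]/(Y^q)$ as an $\F[Y]$-module.
\end{theorem}

\begin{proof}
$Y$ acts nilpotently on $K(q)$, which has dimension $\le q$ and contains $\theta$. Since $Y^{q-1}\theta\neq0$, the elements $\theta,Y\theta,\ldots,Y^{q-1}\theta$ form a basis, and $Y^q\theta=0$.
\end{proof}

\section{$W5$ as a module for $T_7$ and $T_{13}$}

Let $R=\F[[X,Y]]$. Because $X$ and $Y$ lower degrees, $W1$ and $W5$ are $R$-modules.

\begin{lemma}\label{socle}
Every nonzero $R$-submodule of $W5$ contains $D^5$.
\end{lemma}

\begin{proof}
A nonzero element of least degree in the submodule is killed by $X$ and $Y$, and so lies in the kernel of $Y$ on some $K(q)$. That kernel is one-dimensional by Theorem \ref{kernel}, and it contains $D^5$.
\end{proof}

\begin{definition}
$I$ is Macaulay's module of inverse polynomials. It has an $\F$-basis $m_{a,b}$, $a,b\ge0$, and $R$ acts by $Xm_{a,b}=m_{a-1,b}$ and $Ym_{a,b}=m_{a,b-1}$, a symbol with a negative index being 0.
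\end{definition}

\begin{theorem}\label{dual}
The map $\Psi(f)=\sum_{a,b}c_5(X^aY^bf)\,m_{a,b}$ is an isomorphism of $R$-modules $W5\to I$.
\end{theorem}

\begin{proof}
The sum is finite, and $\Psi$ commutes with $X$ and $Y$. As $\Psi(D^5)=m_{0,0}$, Lemma \ref{socle} shows that $\Psi$ is injective. By Theorem \ref{kernel}, $\Psi$ takes $K(q)$ into the span of $m_{0,0},\ldots,m_{0,q-1}$, and hence, by dimension, onto it. So the image of $\Psi$ contains the kernel of $X$ on $I$.

Suppose that $h\in I$ and that $Xh$ is in the image. By Corollary \ref{onto}, $Xh=\Psi(Xf)$ for some $f$. Then $h-\Psi(f)$ is killed by $X$, so $h$ is in the image too. Since every $h\in I$ is killed by a power of $X$, $\Psi$ is surjective.
\end{proof}

From now on we use $\Psi$ to regard the $m_{a,b}$ as a basis of $W5$. Then $c_5(f)$ is the coefficient of $m_{0,0}$ in $f$. So for $r\in R$,
\begin{equation}\label{coefficient}
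c_5(r\,m_{a,b})\ \text{ is the coefficient of $X^aY^b$ in $r$.}
\end{equation}

\begin{corollary}\label{commutant}
A linear map $T:W5\to W5$ that commutes with $X$ and $Y$ is multiplication by a unique $r\in R$.
\end{corollary}

\begin{proof}
By \eqref{coefficient} there is exactly one $r$ with $c_5(rf)=c_5(Tf)$ for all $f\in W5$. Replacing $f$ by $X^aY^bf$ gives $\Psi(rf)=\Psi(Tf)$.
\end{proof}

\section{The completed Hecke algebra of $W$}

By Corollary \ref{stable}, each of $T_pD$ and $T_5D^5$ is 0 or $D$. The coefficient of $x$ shows that $T_pD=0$ for all $p>3$, and that $T_5D^5=D$.

\begin{lemma}\label{five}
$T_5:W5\to W1$ is an isomorphism of $R$-modules.
\end{lemma}

\begin{proof}
The kernel does not contain $D^5$, so it is zero by Lemma \ref{socle}. For each $n$, $T_5$ takes the span of $D^5,\ldots,D^{6n+5}$ into the span of $D,\ldots,D^{6n+1}$, and both have dimension $n+1$.
\end{proof}

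Consequently, two operators on $W$ that commute with $T_5$ and agree on $W5$ are equal.

\begin{theorem}\label{allp}
On $W$, $T_p$ acts as an element of the ideal $(X,Y)$ of $R$ if $p\equiv1\pmod6$, and as an element of $RT_5$ if $p\equiv5\pmod6$.
\end{theorem}

\begin{proof}
In the first case Corollary \ref{commutant} gives $T_p=r$ on $W5$, and so on $W$. The constant term of $r$ is zero because $T_pD=0$. In the second case apply Corollary \ref{commutant} to $T_p:W5\to W1$ followed by the inverse of the isomorphism of Lemma \ref{five}.
\end{proof}

\begin{theorem}\label{square}
On $W$, $T_5^2=\lambda^2$ for some $\lambda\in R$ with $\lambda\equiv X+Y$ modulo $(X,Y)^2$.
\end{theorem}

\begin{proof}
As in the last proof, $T_5^2$ acts as some $r\in(X,Y)$. We use the grading mod 24, as in \cite{M1}. The $D^k$ in $T_5^2D^n$ have $k\equiv n\pmod{24}$, and those in $X^aY^bD^n$ have $k\equiv7^a13^bn$. Now $7^a13^b\equiv1\pmod{24}$ exactly when $a$ and $b$ are both even. So we may delete all the other terms of $r$ without changing its action. What remains is a square $\lambda^2$, say with $\lambda=\alpha X+\beta Y+\cdots$.

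To find $\alpha$ and $\beta$, note that $c_n(T_5^2f)=c_{25n}(f)+c_n(f)$ when $5\nmid n$. Take first $f=D^{25}$. Then $Yf$ is 0 or $D^{13}$. Since $f\equiv x^{24}D$ mod $x^{216}$ and 145 is not a square, $c_{13}(Yf)=c_{169}(f)+c_1(f)=0$. So $Yf=0$, and Lemma \ref{initial} gives $T_5^2f=\alpha D$. Hence $\alpha=c_{25}(f)+c_1(f)=1$.

Next take $f=D^{65}\in K(4)$, so that $T_5^2f=\beta Y^2f$. The only solution of $425=k^2+64l^2$ in positive odd integers is $(19,1)$. Hence $c_{17}(T_5^2f)=1$, and $\beta=1$.
\end{proof}

So $\newo=R[\varepsilon]/(\varepsilon^2)$ acts on $W$, with $\varepsilon$ acting as $T_5+\lambda$.

\begin{theorem}\label{main}
The $T_p$, $p>3$, act locally nilpotently on $W$. The action of $\newo$ on $W$ is faithful, and identifies $\newo$ with the completed Hecke algebra.
\end{theorem}

\begin{proof}
Let $V_n$ be the subspace of $W$ killed by $(X,Y)^n$. By Theorem \ref{dual} and Lemma \ref{five}, it is spanned by the $m_{a,b}$ and $T_5m_{a,b}$ with $a+b<n$. So the $V_n$ are finite-dimensional, and their union is $W$.

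An element of $\newo$ is uniquely $r+s(\lambda+\varepsilon)$ with $r,s\in R$. It takes $f\in W5$ to the sum of $rf\in W5$ and $T_5(sf)\in W1$. By Lemma \ref{five} and \eqref{coefficient}, it kills $V_n$ exactly when $r$ and $s$ lie in $(X,Y)^n$. In particular $\newo$ acts faithfully.

By Theorem \ref{allp}, $\T\subset\newo$. As $\T$ contains $X$, $Y$ and $T_5$, its image in $\End(V_n)$ is all of $\newo/(X,Y)^n\newo$. The inverse limit of these images is $\newo$, which is therefore the closure of $\T$ in $\End(W)$.

Finally, $\m\newo=(X,Y,T_5)\newo$ by Theorem \ref{allp}, and $T_5^2\in(X,Y)^2$. Hence
\[
V_{n-1}\subset W[\m^n]\subset V_n .
\]
So every element of $W$ is killed by a power of $\m$, the ideal $\m$ is maximal with residue field $\F$, and the inverse limit formed with the $W[\m^n]$ is again $\newo$.
\end{proof}

Corollary \ref{stable} and Theorems \ref{allp}, \ref{square} and \ref{main} together give Monsky's theorem as stated in the introduction.

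\end{document}
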